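\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\Zh}{\widehat{\mathbb{Z}}}
\providecommand{\cA}{\mathcal{A}}
\providecommand{\cB}{\mathcal{B}}
\providecommand{\eps}{\varepsilon}
\DeclareMathOperator{\ov}{ov}

\title{Saturated Disjoint Covering Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{disjoint covering system} is a partition of the integers into residue classes, possibly infinitely many. It is \emph{saturated} if the reciprocals of its moduli sum to~$1$.

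We prove the conjecture of Fraenkel and Simpson that if the moduli of a saturated system are distinct, then they are all of the form $2^a3^b$. This was previously known only when finitely many primes divide the moduli. When moduli may repeat, we give a sharp series test for how often they must do so if infinitely many primes are to appear.

We also show that in a finite covering system with distinct moduli, all at least $5$, the reciprocals of the moduli sum to more than $1+10^{-10}$. This improves bounds of Filaseta, Kalogirou and Klein.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{disjoint covering system} is a partition of $\ZZ$ into residue classes $a_i \bmod d_i$. It is \emph{distinct} if no modulus is used twice. By the theorem of Davenport, Mirsky, Newman and Rado, the only finite distinct system is $\{\ZZ\}$. Infinite ones do exist. Sorting the integers $n$ by the power of $2$ dividing $3n-1$ gives
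\[
 0 \bmod 2, \quad 1 \bmod 4, \quad -1 \bmod 8, \quad 3 \bmod 16, \quad -5 \bmod 32, \quad \dots
\]

A system is \emph{saturated} if $\sum_i 1/d_i = 1$. The system above is saturated. Unsaturated systems are easy to produce: enumerate $\ZZ$, and at step $k$ cover the first uncovered integer by a class modulo $5^k$.

Stein~\cite{Stein58} asked whether a saturated distinct system can have moduli other than the powers of $2$. It can, as shown by Krukenberg~\cite{Krukenberg71} and Beebee~\cite{Beebee88}. Two possible sets of moduli are
\[
 \{ 2^a3^b : a \ge 0,\ b \ge 1 \} \qquad \text{and} \qquad \{ 2^a : a \ge 2 \} \cup \{ 2^a3^b : a,b \ge 1 \}.
\]
Fraenkel and Simpson~\cite{FS93} described all saturated distinct systems whose moduli have no prime factor larger than $3$, and conjectured that there are no others (see~\cite[Problem F14]{Guy04}). Lewis~\cite{Lewis96} showed that the moduli of any counterexample involve infinitely many primes. That case remained open, even for systems whose least modulus is at least $5$; see~\cite[Section 8]{FK24}.

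This paper answers the following questions:
\begin{itemize}
\item Can a prime larger than $3$ divide a modulus of a saturated distinct system?
\item How often must the moduli of a saturated system repeat if they involve infinitely many primes?
\end{itemize}

We prove the Fraenkel--Simpson conjecture in Section~\ref{sec:packings}. The result is quantitative, and does not require the classes to cover $\ZZ$. Theorem~\ref{thm:main} implies that pairwise disjoint classes with distinct moduli always satisfy
\[
 1 - \sum_i \frac{1}{d_i} \ \ge\ 3 \cdot 10^{-5} \sum_{i \colon d_i \neq 2^a3^b} \frac{1}{d_i}.
\]

\smallskip

Section~\ref{sec:repeated} allows a modulus with largest prime factor $p$ to be used up to $\theta(p)\,p/\log p$ times, where $\theta$ is non-increasing. We show that a saturated system of this kind can involve infinitely many primes if and only if $\sum_j \theta(j!)$ diverges (Theorem~\ref{thm:series}). For example, multiplicity $p/(\log p)^2$ is enough, while multiplicity $p/\bigl((\log p)^2 (\log\log p)^{\eta}\bigr)$ is not enough for any $\eta > 0$.

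\smallskip

Finally, Section~\ref{sec:coverings} adapts the argument to finite coverings, whose classes may overlap. We show that if the moduli are distinct and at least $5$ then $\sum_i 1/d_i > 1 + 10^{-10}$ (Theorem~\ref{thm:covering}). We have not tried to optimize the constants, and none of the proofs needs a computer.

\subsection*{Background}

Burshtein~\cite{Burshtein76} conjectured a bound on the primes occurring in a finite disjoint covering system in terms of the largest multiplicity of a modulus. Bounds of this kind were proved by Berger, Felzenbaum and Fraenkel~\cite{BFF86} and by Simpson~\cite{Simpson86}, by examining the classes whose moduli are divisible by the largest prime. Corollary~\ref{cor:one-prime} below is a version of their estimate. When infinitely many primes occur there is no largest one, and summing the estimate over all primes gives a divergent series. Our main new ingredient, Proposition~\ref{pro:tail}, replaces this series by a sum along a sparse sequence of primes. It treats moduli with many prime factors separately, as is common in work on disjoint progressions~\cite{ES68,Croot03}.

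Davenport asked for a condition on the least modulus of a finite distinct covering which keeps $\sum_i 1/d_i$ away from $1$, and Erd\H{o}s and Selfridge suggested that a least modulus of at least $5$ suffices. Filaseta and Kalogirou~\cite{FK24} proved this, with a gap of roughly $\exp(-3.4 \cdot 10^{21})$. Filaseta, Kalogirou and Klein~\cite{FKK26} obtained the gap $10^{-33}$ when the least modulus is a prime $q \ge 11$. For other recent work on the moduli of distinct coverings, see~\cite{DLLY26}. Our treatment of large primes in Section~\ref{sec:distortion} uses the distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST22}, which builds on Hough's solution of the minimum modulus problem~\cite{Hough15}.

The authors of~\cite{BBMST22} also construct finite families with distinct and arbitrarily large moduli which satisfy $\sum_i 1/d_i < 1$ and leave an arbitrarily small density uncovered. Such families are almost disjoint and almost cover $\ZZ$. Thus exact disjointness is essential in Theorem~\ref{thm:main}, and exact covering is essential in Theorem~\ref{thm:covering}.

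\section{Packings}
\label{sec:packings}

Throughout, $p$ and $q$ denote primes, and logarithms are natural. We write $P(d)$ for the largest prime factor of $d$, with $P(1)=1$. We write $\omega(d)$ for the number of distinct prime factors of $d$, and $\omega_y(d)$ for the number of those exceeding $y$. A positive integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if all of them exceed $y$.

\begin{definition}[System]
A \emph{system} $\cA$ is a finite or countable family of residue classes $a_i \bmod d_i$. Its \emph{weight} is $w(\cA) = \sum_i 1/d_i$. The system is \emph{distinct} if its moduli are distinct, and it \emph{involves} a prime if that prime divides one of its moduli.
\end{definition}

\begin{definition}[Packing]
A \emph{packing} is a system whose classes are pairwise disjoint. A packing is \emph{saturated} if its weight is $1$.
\end{definition}

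Here is our main result.

\begin{theorem} \label{thm:main}
Let $\cA$ be a distinct packing, and let $\cA_3$ consist of its classes with $3$-smooth moduli. Then
\[
 1 - w(\cA) \ge 3 \cdot 10^{-5} \, \bigl(1 - w(\cA_3)\bigr).
\]
\end{theorem}

\begin{corollary}[Fraenkel--Simpson conjecture] \label{cor:FS}
Every modulus of a saturated distinct packing has the form $2^a3^b$.
\end{corollary}
\begin{proof}
If $w(\cA) = 1$ then the theorem gives $w(\cA_3) \ge 1$, and so $\cA = \cA_3$.
\end{proof}

\begin{corollary} \label{cor:gap}
A distinct packing whose moduli are all at least $5$ has weight less than $1 - 2 \cdot 10^{-6}$.
\end{corollary}
\begin{proof}
The reciprocals of the $3$-smooth integers sum to $3$, and so $w(\cA_3) \le 3 - 1 - \frac12 - \frac13 - \frac14 = \frac{11}{12}$.
\end{proof}

Section~\ref{sec:shadows} bounds the weight contributed by a single prime. Section~\ref{sec:tail} bounds the total weight contributed by all large primes. Section~\ref{sec:distinct} combines the two bounds to prove Theorem~\ref{thm:main}.

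\subsection{Shadows}
\label{sec:shadows}

We identify each residue class with its closure in $\Zh = \prod_p \ZZ_p$, which carries the Haar probability measure $\mu$. A point $x \in \Zh$ has one \emph{coordinate} $x_p$ for each prime, and the coordinates are independent. A class modulo $d$ has measure $1/d$, and is the product of one condition on $x_p$ for each $p \mid d$. Two classes are disjoint in $\ZZ$ if and only if they are disjoint in $\Zh$.

\begin{definition}[Height, shadow]
Let $A$ be the class $a \bmod d$. Its \emph{height} is $P(d)$. If $d > 1$, write $d = mp^e$, where $p = P(d)$ and $p \nmid m$. The \emph{shadow} of $A$, denoted $A^*$, is the class $a \bmod m$.
\end{definition}

\begin{definition}[Leftover]
Given a system $\cA$, let $V_y$ be the set of points of $\Zh$ which lie in no class of $\cA$ of height at most $y$, and let $L(y) = \mu(V_y)$.
\end{definition}

The set $V_y$ depends only on the coordinates $x_p$ with $p \le y$. Two more quantities appear in all of our estimates:
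\[
 \Pi(t) = \prod_{p \le t} \frac{p}{p-1}, \qquad\qquad
 \eps_p = \frac{\Pi(p)}{p} = \frac{\Pi(p-1)}{p-1} = \Pi(p) - \Pi(p-1).
\]

We use the following classical inequality.

\begin{proposition}[{Rogers, see~\cite[Chapter V, Section 3]{HR66}}] \label{pro:rogers}
For any finitely many classes $a_i \bmod m_i$, the measure of their union is at least the measure of the union of the classes $0 \bmod m_i$.
\end{proposition}

\begin{lemma} \label{lem:shadow}
Let $t \ge 1$, and let $r$ be $t$-rough. Let $\cB$ be a system in which every modulus has the form $mr$ with $m$ being $t$-smooth, and occurs at most $s$ times. If $W \subseteq \Zh$ is measurable and depends only on the coordinates $x_p$ with $p \le t$, then
\[
 w(\cB) \le \Pi(t) \left( \frac{s \, \mu(W)}{r} + \sum_{A \in \cB} \mu(A \setminus W) \right).
\]
\end{lemma}
\begin{proof}
We can split $\cB$ into at most $s$ distinct systems, and exhaust each of them by finite subsystems. Hence we may assume that $\cB$ is finite and distinct, and that $s = 1$.

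If $A \in \cB$ is the class $a \bmod mr$, let $A'$ be the class $a \bmod m$. By independence of the coordinates, $\mu(A') = r\mu(A)$ and $\mu(A' \setminus W) = r \mu(A \setminus W)$.

For a $t$-smooth $m$, let $E_m$ be the set of points $x$ such that $x_p$ has the same $p$-adic valuation as $m$ for every $p \le t$. The sets $E_m$ are pairwise disjoint, $E_m$ is contained in $0 \bmod m$, and $\mu(E_m) = 1/(m\Pi(t))$. Therefore Proposition~\ref{pro:rogers} gives
\[
 \frac{r \, w(\cB)}{\Pi(t)} \le \mu\left( \bigcup_{A \in \cB} A' \right) \le \mu(W) + r \sum_{A \in \cB} \mu(A \setminus W). \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:one-prime}
Let $\cB$ be a system of classes of height $p$ in which every modulus occurs at most $s$ times. If $W$ is measurable and depends only on the coordinates $x_q$ with $q < p$, then
\[
 w(\cB) \le s \, \eps_p \, \mu(W) + \Pi(p) \sum_{A \in \cB} \mu(A \setminus W).
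\]
\end{corollary}
\begin{proof}
Apply the lemma with $t = p-1$ and $r = p^e$, and sum over $e \ge 1$.
\end{proof}

For packings we will always have $A \subseteq W$. The terms $\mu(A \setminus W)$ matter only in Section~\ref{sec:coverings}.

\subsection{Large primes}
\label{sec:tail}

Corollary~\ref{cor:one-prime} shows that in a distinct packing, the classes of height $p$ cover at most an $\eps_p$ fraction of the union of their shadows. Since $\sum_p \eps_p$ diverges, we need to know that a point seldom lies in shadows of many different heights. This is where disjointness enters.

\begin{lemma} \label{lem:chain}
Let $A,B$ be disjoint classes of prime heights $q < p$, respectively. Then
\begin{enumerate}[(a)]
\item $A$ is disjoint from $B^*$.
\item If $A^*$ intersects $B^*$ then $q$ divides the modulus of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x \in A \cap B^*$ then we can change $x_p$ so that $x \in B$. Membership in $A$ does not depend on $x_p$, and so $A$ intersects $B$. This contradiction proves~(a).

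Now suppose that $x \in A^* \cap B^*$ and that $q$ does not divide the modulus of $B$. We can change $x_q$ so that $x \in A$, and this does not affect membership in $B^*$. This contradicts~(a).
\end{proof}

The next proposition has a free parameter $J$, which specifies how many prime factors we regard as unusual.

\begin{proposition} \label{pro:tail}
Let $\cA$ be a packing and let $y \ge 2$ be an integer. Suppose that for each $p > y$, every modulus $d$ with $P(d) = p$ occurs at most $s_p$ times. Let $J$ be any real function on the primes exceeding $y$. Define
\[
 \sigma = \sup \sum_j s_{p_j} \eps_{p_j}, \qquad\qquad
 \tau = \Pi(y) \sum_{\substack{r > 1 \text{ is $y$-rough} \\ \omega(r) > J(P(r))}} \frac{s_{P(r)}}{r},
\]
where the supremum is over all finite sequences of primes $y < p_1 < p_2 < \cdots$ such that $j \le J(p_j)$ for all $j$.

If $\sigma$ and $\tau$ are finite, then the classes of $\cA$ of height exceeding $y$ have total weight at most $(\sigma + \tau) L(y)$.
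\end{proposition}
\begin{proof}
Call a class of height $p > y$ and modulus $d$ \emph{short} if $\omega_y(d) \le J(p)$, and \emph{long} otherwise.

\paragraph{Short classes}
Let $T_p$ be the union of the shadows of the short classes of height $p$. This set contains those classes and depends only on the coordinates below $p$. By Lemma~\ref{lem:chain}(a), it is contained in $V_y$. Corollary~\ref{cor:one-prime} with $W = T_p$ bounds the total weight of the short classes by
\[
 \sum_{p > y} s_p \eps_p \, \mu(T_p) = \int_{V_y} \sum_{p \colon x \in T_p} s_p \eps_p \; d\mu(x).
\]

Fix $x$, and let $p_1 < p_2 < \cdots$ be the primes $p > y$ such that $x \in T_p$. For each $j$, choose a short class $A_j$ of height $p_j$ with $x \in A_j^*$. By Lemma~\ref{lem:chain}(b), the modulus of $A_j$ is divisible by all of $p_1,\dots,p_j$. Since $A_j$ is short, it follows that $j \le J(p_j)$. Hence the integrand is at most $\sigma$, and the integral is at most $\sigma L(y)$.

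\paragraph{Long classes}
Write the modulus of each long class as $mr$, where $m$ is $y$-smooth and $r$ is $y$-rough. Then $r > 1$ and $\omega(r) > J(P(r))$. Since $\cA$ is a packing, every long class lies in $V_y$. Lemma~\ref{lem:shadow} with $t = y$ and $W = V_y$ shows that the long classes with a given $r$ have total weight at most $\Pi(y) s_{P(r)} L(y)/r$. Summing over $r$ gives $\tau L(y)$.
\end{proof}

We will estimate $\tau$ using Rankin's trick. For $z \ge 1$ we have $1 + \frac{z}{q-1} \le \bigl(\frac{q}{q-1}\bigr)^z$, and so for every $p > y$,
\begin{equation} \label{eq:rankin}
 \sum_{\substack{r \text{ is $y$-rough} \\ P(r) = p}} \frac{z^{\omega(r)}}{r}
 = \frac{z}{p-1} \prod_{y < q < p} \left(1 + \frac{z}{q-1}\right)
 \le \frac{z}{p} \left( \frac{\Pi(p)}{\Pi(y)} \right)^z.
\end{equation}

\subsection{Distinct moduli}
\label{sec:distinct}

In this section we prove Theorem~\ref{thm:main}. We handle the primes up to $400$ one at a time, and apply Proposition~\ref{pro:tail} to the rest.

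\subsubsection{Numerical estimates}

Rosser and Schoenfeld~\cite[Theorem 8]{RS62} proved that for $t \ge 286$,
\[
 \left| \frac{\Pi(t)}{e^\gamma \log t} - 1 \right| < \frac{1}{2 (\log t)^2},
\]
where $e^\gamma = 1.78107\ldots$ In particular,
\begin{equation} \label{eq:mertens}
 \Pi(t) \le 1.81 \log t \ \text{ for } t \ge 400, \qquad 10 < \Pi(400) < 10.85, \qquad 49 < \Pi(10^{12}) < 50.
\end{equation}
It follows that $\eps_p < 0.028$ for all $p > 400$. Moreover, for integers $y \ge 400$ and $1 \le k < \log y$,
\begin{equation} \label{eq:tail-sum}
 \sum_{p > y} \frac{\Pi(p)^k}{p^2} \le 1.81^k \int_y^\infty \frac{(\log t)^k}{t^2} \, dt
 \le \frac{(1.81 \log y)^k}{y \, (1 - k/\log y)},
\end{equation}
since the integral equals $y^{-1} \sum_{i=0}^k \frac{k!}{(k-i)!} (\log y)^{k-i}$.

\begin{lemma} \label{lem:product}
We have $0 < \eps_p < 1$ for all $p \ge 5$, and $\prod_{5 \le p \le 400} (1 - \eps_p) > 5 \cdot 10^{-5}$.
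\end{lemma}
\begin{proof}
If $p < p'$ are consecutive odd primes then $\eps_{p'}/\eps_p = p/(p'-1) < 1$. Here are the first values, rounded up:
\[
\begin{array}{r|cccccccc}
p & 5 & 7 & 11 & 13 & 17 & 19 & 23 & 29 \\\hline
\eps_p & 0.75 & 0.625 & 0.4375 & 0.4011 & 0.3259 & 0.3078 & 0.2658 & 0.2184
\end{array}
\]
The factors with $p \le 23$ multiply to more than $0.0108$. For the others, we use the inequality $1 - t \ge e^{-1.13 t}$, valid for $0 \le t \le 0.22$, together with the telescoping sum
\[
 \sum_{23 < p \le 400} \eps_p = \Pi(400) - \Pi(23) < 10.85 - 6.11 = 4.74.
\]
The whole product therefore exceeds $0.0108 \, e^{-1.13 \cdot 4.74} > 5 \cdot 10^{-5}$.
\end{proof}

\subsubsection{Small primes}

We state the bound for small primes for arbitrary distinct systems, since we need it again in Section~\ref{sec:coverings}.

\begin{definition}[Overlap]
The \emph{overlap} of a class $A \in \cA$ of prime height $p$ is $\ov(A) = \mu(A \setminus V_{p-1})$. The overlap $\ov(\cB)$ of a subsystem $\cB \subseteq \cA$ is the sum of the overlaps of its classes, all computed in $\cA$.
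\end{definition}

A packing has overlap zero.

\begin{lemma} \label{lem:small}
Every distinct system $\cA$ satisfies $L(400) \ge 5 \cdot 10^{-5} \, L(3) - 11 \ov(\cA)$.
\end{lemma}
\begin{proof}
For $5 \le p \le 400$, let $\cB_p$ consist of the classes of height $p$. Corollary~\ref{cor:one-prime} with $W = V_{p-1}$ gives
\[
 L(p) \ge L(p-1) - w(\cB_p) \ge (1 - \eps_p) L(p-1) - 11 \ov(\cB_p).
\]
Iterating this inequality and applying Lemma~\ref{lem:product} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{pro:tail} with $y = 400$, $s_p = 1$ and $J(p) = \log p$.

A sequence in the definition of $\sigma$ satisfies $p_j > 400$ and $p_j \ge e^j$. Using the first bound for $j \le 6$ and the second for $j \ge 7$, we get
\[
 \sigma \le 6 \cdot 0.028 + 1.81 \sum_{j \ge 7} j e^{-j} < 0.168 + 1.81 \cdot 0.011 < 0.2.
\]
If $\omega(r) > \log P(r)$ then $3^{\omega(r)} > P(r)$. Hence \eqref{eq:rankin} with $z = 3$ and \eqref{eq:tail-sum} with $k = 3$ give
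\[
 \tau \le \frac{3}{\Pi(400)^2} \sum_{p > 400} \frac{\Pi(p)^3}{p^2} < \frac{3}{100} \cdot \frac{10.85^3}{400 \cdot 0.499} < 0.2.
\]

Thus the classes of height exceeding $400$ have total weight at most $0.4 \, L(400)$. Since $\cA$ is a packing, the remaining classes have total weight $1 - L(400)$. By Lemma~\ref{lem:small},
\[
 1 - w(\cA) \ge 0.6 \, L(400) \ge 3 \cdot 10^{-5} \, L(3) = 3 \cdot 10^{-5} \, \bigl(1 - w(\cA_3)\bigr). \qedhere
\]
\end{proof}

\section{Repeated moduli}
\label{sec:repeated}

If moduli may repeat freely then a saturated packing can involve every prime. At each step, split the single remaining class into $p$ classes, where $p$ is the next prime, and put $p-1$ of them in the packing. How much repetition is really needed?

\begin{definition}[Bounded system]
Let $\theta\colon [1,\infty) \to (0,\infty)$ be non-increasing. A system is \emph{$\theta$-bounded} if for all sufficiently large $p$, every modulus $d$ with $P(d) = p$ occurs at most $\theta(p) \, p/\log p$ times.
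\end{definition}

\begin{theorem} \label{thm:series}
Let $\theta\colon [1,\infty) \to (0,\infty)$ be non-increasing.
\begin{enumerate}[(a)]
\item If $\sum_j \theta(j!) < \infty$ then every $\theta$-bounded saturated packing involves only finitely many primes.
\item If $\sum_j \theta(j!) = \infty$ then there is a $\theta$-bounded saturated packing which covers $\ZZ$ and involves infinitely many primes.
\end{enumerate}
\end{theorem}

Since $\log j! \sim j \log j$, the series diverges if $\theta(t) = 1/\log t$ for large $t$. It converges if $\theta(t) = 1/\bigl(\log t \, (\log\log t)^\eta\bigr)$ for large $t$, where $\eta > 0$.

As a consequence, the bound on the largest prime of a finite disjoint covering system holds for all saturated packings.

\begin{corollary} \label{cor:burshtein}
Let $\cA \neq \{\ZZ\}$ be a saturated packing in which every modulus occurs at most $s$ times. Then $\cA$ involves finitely many primes, and the largest one satisfies $p \le s \, \Pi(p)$. In particular, $p \le (e^\gamma + o(1)) \, s \log s$ as $s \to \infty$.
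\end{corollary}
\begin{proof}
Finiteness follows from Theorem~\ref{thm:series}(a) with $\theta(t) = t^{-1/2}$. If $p$ is the largest prime involved, then the classes of height $p$ lie in $V_{p-1}$ and have total weight $L(p-1) > 0$. Corollary~\ref{cor:one-prime} with $W = V_{p-1}$ gives $s\eps_p \ge 1$.
\end{proof}

We prove the first part of Theorem~\ref{thm:series} in Section~\ref{sec:repeated-lb}, and the second part in Section~\ref{sec:construction}.

\subsection{Lower bound}
\label{sec:repeated-lb}

\begin{proof}[Proof of Theorem~\ref{thm:series}(a)]
Let $\cA$ be a $\theta$-bounded saturated packing. For large $y$, apply Proposition~\ref{pro:tail} with $s_p = \theta(p) \, p/\log p$, taking $J(p)$ to be the largest integer $k$ such that $k! \le p^2$. We claim that $\sigma$ and $\tau$ tend to zero as $y \to \infty$.

If $j \le J(p_j)$ then $p_j \ge \sqrt{j!} \ge \lfloor j/2 \rfloor!$. Since $s_p \eps_p \le 1.81 \, \theta(p)$ by \eqref{eq:mertens},
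\[
 \sigma \le 1.81 \sum_{j \ge 1} \min\bigl( \theta(y), \, \theta(\lfloor j/2 \rfloor!) \bigr).
\]
The convergence of $\sum_j \theta(j!)$ forces $\theta(y) \to 0$, and so $\sigma \to 0$ by dominated convergence.

If $k > J(p)$ then $k^k > p^2$, which for large $p$ implies that $k > 2 \log p/\log\log p$. Taking $z = (\log p)^{3/4}$, we get $z^k > p^{3/2}$, whereas $z \, \Pi(p)^z = p^{o(1)}$. Since $s_p \le p$ for large $p$, \eqref{eq:rankin} gives
\[
 \tau \le \Pi(y) \sum_{p > y} p^{-3/2 + o(1)} = y^{-1/2 + o(1)}.
\]

Fix a large $y$ such that $\sigma + \tau < 1$. Since $\cA$ is a saturated packing, its classes of height exceeding $y$ have total weight exactly $L(y)$. The proposition gives $L(y) \le (\sigma + \tau) L(y)$. Hence $L(y) = 0$, and there are no such classes.
\end{proof}

\subsection{Construction}
\label{sec:construction}

We refine the construction from the beginning of this section in two ways. Classes which share a modulus are split using different primes, so that multiplicities do not accumulate. In addition, classes are subdivided before they enter the packing, which saves a logarithmic factor in the multiplicity.

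\begin{proof}[Proof of Theorem~\ref{thm:series}(b)]
Replacing $\theta$ with $\min(\theta,1)$, we may assume that $\theta \le 1$.

\paragraph{Choice of primes}
Let $X_j = (j!)^3$. By the prime number theorem, there is $j_0 \ge 3$ such that for every $j \ge j_0$ we can choose a set $Q_j$ of $2X_{j-1}$ primes in the interval $(X_j, 2X_j]$. These intervals are disjoint, and the reciprocals of all the chosen primes sum to at most $\sum_{j \ge 3} 2/j^3 < 1/2$.

Let $M$ be the set of positive integers divisible by none of the chosen primes. Then $|M \cap [1,t]| \ge t/2$ for every positive integer $t$. Hence for every integer $s \ge 1$,
\begin{equation} \label{eq:K}
 K(s) := \sum_{m \in M} \left\lfloor \frac{s}{m} \right\rfloor = \sum_{k=1}^s \bigl|M \cap [1, s/k]\bigr| \ge \frac12 \sum_{k=1}^s \left\lfloor \frac{s}{k} \right\rfloor \ge \frac{s \log s}{4}.
\end{equation}
Put $K(0) = 0$. For a chosen prime $q$, let $s_q = \lfloor \theta(q) \, q/\log q \rfloor$ and $k_q = \min(q-1, K(s_q))$.

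\paragraph{The packing}
Fix an enumeration of $\ZZ$. We build $\cA$ in stages $j = j_0, j_0+1, \dots$ Between stages, $\ZZ$ is partitioned into finitely many classes of $\cA$ and finitely many \emph{active} classes. Before stage $j$, every active modulus has the form $D = q_{j_0} \cdots q_{j-1}$ with $q_i \in Q_i$, and is shared by at most $|Q_j|$ active classes. Initially $\cA$ is empty, and the only active class is $\ZZ$.

At stage $j$, assign a prime $q \in Q_j$ to every active class, so that classes with the same modulus receive different primes. Process an active class with modulus $D$ and prime $q$ as follows:
\begin{enumerate}[(i)]
\item Split it into $q$ classes modulo $Dq$.
\item \emph{Retire} $k_q$ of these classes, and declare the others active. If $k_q \ge 1$, then the retired classes should include the one containing the earliest integer of the class being split.
\item Label these $k_q$ retired classes with elements of $M$, using each label $m$ at most $\lfloor s_q/m \rfloor$ times. This is possible since $k_q \le K(s_q)$.
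\item Split each retired class with label $m$ into $m$ classes modulo $Dqm$, and add them to $\cA$.
\end{enumerate}
Each product $Dq$ arises from at most one active class. It is therefore the modulus of at most $q \le 2X_j = |Q_{j+1}|$ new active classes, as required for the next stage.

\paragraph{Multiplicities}
A modulus $Dqm$ of $\cA$ determines $Dq$, which is its part composed of chosen primes, and so it also determines $m$. Hence it occurs at most $m \lfloor s_q/m \rfloor \le s_q$ times. Since $m \le s_q < q$, its largest prime factor is $q$. Thus $\cA$ is $\theta$-bounded.

\paragraph{Saturation}
Let $\theta_j = \theta(2X_j)$. Since $2X_j \le (3j)!$ and $\theta$ is non-increasing, $\sum_j \theta_j = \infty$. Call $j$ \emph{good} if $\theta_j \ge j^{-2}$. The sum of $\theta_j$ over the good $j$ still diverges.

If $j$ is good and sufficiently large then every $q \in Q_j$ satisfies $s_q \ge \theta_j q/(2\log q) \ge \sqrt{q}$, and so $k_q \ge \theta_j q/16$ by \eqref{eq:K}. Such a stage multiplies the total weight of the active classes by at most $1 - \theta_j/16$. Consequently this weight tends to zero, and $w(\cA) = 1$.

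\paragraph{Covering}
At every sufficiently large good stage we have $k_q \ge 1$ for all $q \in Q_j$, and so the earliest integer not yet covered by $\cA$ becomes covered. There are infinitely many such stages, and so $\cA$ covers $\ZZ$. Since $k_q \le q-1$, active classes exist at every stage. Each of these stages therefore contributes a new prime, and $\cA$ involves infinitely many primes.
\end{proof}

\section{Finite coverings}
\label{sec:coverings}

A \emph{covering} is a finite system whose union is $\ZZ$, or equivalently $\Zh$. In this section we prove a counterpart of Corollary~\ref{cor:gap} for coverings.

\begin{theorem} \label{thm:covering}
A distinct covering whose moduli are all at least $5$ has weight more than $1 + 10^{-10}$.
\end{theorem}

Throughout this section, $y = 400$ and $Y = 10^{12}$. Following the plan of Filaseta and Kalogirou~\cite{FK24}, we compare a lower bound on $L(Y)$, valid when the overlap is small, with an upper bound obtained by the distortion method. The gain comes from the lower bound.

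\begin{lemma} \label{lem:medium}
Every finite distinct system $\cA$ satisfies $L(Y) \ge 0.4 \, L(y) - 10050 \ov(\cA)$.
\end{lemma}

\begin{lemma} \label{lem:large}
Every distinct covering satisfies $L(Y) \le 2 \cdot 10^{-7}$.
\end{lemma}

We first deduce the theorem, and then prove the lemmas in Sections~\ref{sec:medium} and~\ref{sec:distortion}.

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $\cA$ be the covering. Every point lies in some class, and does not contribute to the overlap of a class of least height containing it. Hence $\ov(\cA) \le w(\cA) - 1$.

As in the proof of Corollary~\ref{cor:gap}, we have $L(3) \ge 1/12$. Lemma~\ref{lem:small} gives $L(y) \ge 4 \cdot 10^{-6} - 11 \ov(\cA)$, and so by Lemmas~\ref{lem:medium} and~\ref{lem:large},
\[
 2 \cdot 10^{-7} \ge L(Y) \ge 1.6 \cdot 10^{-6} - 10055 \ov(\cA).
\]
Therefore $w(\cA) - 1 \ge \ov(\cA) > 10^{-10}$.
\end{proof}

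\subsection{Intermediate primes}
\label{sec:medium}

The proof of Lemma~\ref{lem:medium} parallels that of Proposition~\ref{pro:tail}. The conclusion of Lemma~\ref{lem:chain}(b) can now fail, but each failure produces some overlap.

\begin{proof}[Proof of Lemma~\ref{lem:medium}]
The difference $L(y) - L(Y)$ is at most the total weight of the classes with height in $(y,Y]$. We divide these classes into three systems according to their modulus $d$:
\begin{itemize}
\item $\cB_1$ consists of those with $P(d)^2 \mid d$.
\item $\cB_2$ consists of the remaining ones with $\omega_y(d) \ge 10$.
\item $\cB_3$ consists of all the rest.
\end{itemize}

\paragraph{The system $\cB_1$}
Apply Lemma~\ref{lem:shadow} with $t = p-1$, $r = p^e$ and $W = V_{p-1}$, and sum over $y < p \le Y$ and $e \ge 2$. By \eqref{eq:mertens} and \eqref{eq:tail-sum},
\[
 w(\cB_1) \le L(y) \sum_{p > y} \frac{\Pi(p)}{p^2} + 50 \ov(\cB_1) \le 0.033 \, L(y) + 50 \ov(\cB_1).
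\]

\paragraph{The system $\cB_2$}
Consider the integers $r$ which are $y$-rough and $Y$-smooth, and satisfy $\omega(r) \ge 10$. Their reciprocals sum to at most
\[
 6^{-10} \prod_{y < q \le Y} \left(1 + \frac{6}{q-1}\right) \le 6^{-10} \left( \frac{\Pi(Y)}{\Pi(y)} \right)^6 < \frac{5^6}{6^{10}}.
\]
Apply Lemma~\ref{lem:shadow} with $t = y$ and $W = V_y$ for each such $r$. Since $\mu(A \setminus V_y) \le \ov(A)$, this gives
\[
 w(\cB_2) \le 0.003 \, L(y) + 11 \ov(\cB_2).
\]

\paragraph{The system $\cB_3$}
For $y < p \le Y$, let $T_p$ be the union of the shadows of the classes of height $p$ in $\cB_3$. Define
\[
 g_p(x) = \sum_{\substack{y < q < p \\ x \in T_q}} \eps_q, \qquad\qquad
 W_p = \{ x \in T_p \cap V_{p-1} : g_p(x) \le 1/2 \}.
\]
The set $W_p$ is contained in $V_y$ and depends only on the coordinates below $p$. If $p$ is the largest prime such that $x \in W_p$, then $\sum_{q \colon x \in W_q} \eps_q \le g_p(x) + \eps_p \le 0.528$. Hence
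\begin{equation} \label{eq:Wp}
 \sum_{y < p \le Y} \eps_p \, \mu(W_p) \le 0.528 \, L(y).
\end{equation}

We claim that every $A \in \cB_3$ of height $p$ satisfies
\begin{equation} \label{eq:claim}
 \mu(A \setminus W_p) \le 201 \ov(A).
\end{equation}
Let $E = \{ x \in A \cap V_{p-1} : g_p(x) > 1/2 \}$. Since $A \subseteq T_p$, we have $\mu(A \setminus W_p) = \ov(A) + \mu(E)$, and it remains to bound $\mu(E)$.

Let $S$ be the set of primes in $(y,p)$ which do not divide the modulus of $A$. At most $8$ primes in $(y,p)$ are missing from $S$, and $\eps_q \le 50/q$ for $q \in S$. Thus every $x \in E$ satisfies
\[
 \sum_{q \in S \colon x \in T_q} \frac1q \ge \frac{1}{50} \left( \frac12 - 8 \cdot 0.028 \right) > \frac{1}{200}.
\]

Now let $q \in S$. Membership in $A \cap T_q \cap V_{q-1}$ does not depend on $x_q$. A point of this set lies in the shadow of a class of height $q$ whose modulus is not divisible by $q^2$. If we resample $x_q$, the point falls in that class with probability $1/q$. Therefore
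\[
 \mu\bigl(A \cap (V_{q-1} \setminus V_q)\bigr) \ge \frac{\mu(A \cap T_q \cap V_{q-1})}{q} \ge \frac{\mu(E \cap T_q)}{q}.
\]
As $q$ ranges over $S$, the sets on the left are disjoint subsets of $A \setminus V_{p-1}$. Summing over $q$ gives $\ov(A) \ge \mu(E)/200$, which proves \eqref{eq:claim}.

Apply Corollary~\ref{cor:one-prime} with $W = W_p$ for each $p$. By \eqref{eq:Wp} and \eqref{eq:claim},
\[
 w(\cB_3) \le 0.528 \, L(y) + 50 \cdot 201 \ov(\cB_3).
\]

Adding the three bounds gives $L(y) - L(Y) \le 0.6 \, L(y) + 10050 \ov(\cA)$.
\end{proof}

\subsection{Large primes}
\label{sec:distortion}

Lemma~\ref{lem:large} is an application of the method of~\cite{BBMST22}. We include the argument in order to keep track of the constants.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
We choose a random point $x$ one coordinate at a time, in increasing order of the primes. For $p \le Y$, the coordinate $x_p$ is uniform.

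For $p > Y$, let $C_p \subseteq \ZZ_p$ be the set of values of $x_p$ which would put $x$ in a class of height $p$, and let $\alpha_p$ be its measure. Both depend only on the coordinates already chosen. If $\alpha_p \le 1/2$, choose $x_p$ uniformly outside $C_p$. Otherwise, choose $x_p$ with density $2$ outside $C_p$ and density $(2\alpha_p - 1)/\alpha_p$ on $C_p$. In both cases the density is at most $2$, and $x_p \in C_p$ with conditional probability $\max(0, 2\alpha_p - 1) \le \alpha_p^2$.

The point $x$ lies in $V_Y$ with probability $L(Y)$, and in that event it lies in a class of height exceeding $Y$. Hence
\[
 L(Y) \le \sum_{p > Y} \mathbb{E}[\alpha_p^2].
\]

The bound on the densities shows that $x$ lies in any given class modulo $n$ with probability at most $2^{\omega_Y(n)}/n$. Also, $\alpha_p$ is at most the sum of $p^{-e}$ over the classes of height $p$ whose shadow contains $x$, where $p^e$ is the power of $p$ in the modulus. Two shadows with moduli $m,m'$ are either disjoint or intersect in a class modulo $\operatorname{lcm}(m,m')$. Since the moduli are distinct,
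\[
 \mathbb{E}[\alpha_p^2] \le \frac{1}{(p-1)^2} \sum_{P(m),P(m') < p} \frac{2^{\omega_Y(mm')}}{\operatorname{lcm}(m,m')}
 = \frac{1}{(p-1)^2} \prod_{q \le Y} (1 + c_q) \prod_{Y < q < p} (1 + 2c_q),
\]
where $c_q = \sum_{k \ge 1} (2k+1) q^{-k}$. We have
\[
 1 + c_q = \frac{q(q+1)}{(q-1)^2} \le \left(\frac{q}{q-1}\right)^3 \qquad \text{and} \qquad 1 + 2c_q \le (1 + c_q)^2.
\]
Therefore
\[
 \mathbb{E}[\alpha_p^2] \le \frac{\Pi(p-1)^6}{\Pi(Y)^3 (p-1)^2} \le \frac{\Pi(p)^6}{\Pi(Y)^3 \, p^2}.
\]
Finally, \eqref{eq:mertens} and \eqref{eq:tail-sum} give
\[
 L(Y) \le \frac{1}{49^3} \cdot \frac{50.1^6}{10^{12} \cdot 0.78} < 2 \cdot 10^{-7}. \qedhere
\]
\end{proof}

\end{document}
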